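\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\CT}{\mathcal T}
\newcommand{\CR}{\mathcal R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title[Mixing on the range at all densities]{On the mixing time of the range of a random walk in a torus at all densities}
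\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple random walk makes $t$ steps in the $d$-dimensional discrete torus of side $N$, and a second walk moves on the graph it traced. When $t$ is proportional to the volume, the second walk is known to mix in time of order $N^2$. We determine the order of its uniform mixing time and of its relaxation time for every $t$, in every dimension $d\ge4$. For $d\ge5$ the mixing time grows like $t^2$ up to $t=N^{d/2}$, then falls through a regime governed by traps, and is of order $N^{d+2}/t$ for $N^{d-2}\log^3N\le t\le N^d$. In dimension three we prove the corresponding upper bound, in terms of the resistance of a random walk trace.
\end{abstract}
\maketitle

\section{Introduction}

Run a simple random walk for $t$ steps in the discrete torus of side $N$ and dimension $d\ge3$, and keep the vertices and edges it used. The resulting graph, the \emph{range}, begins as a thin curve and ends as the whole torus. How long does a second random walk need to mix on it?

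Procaccia and Shellef \cite{PS} studied this question for $t\ge uN^d$ with $u>0$ fixed. They bounded the uniform mixing time by $N^2$ times an arbitrarily iterated logarithm of $N$. \v Cern\'y and Sapozhnikov \cite{CS} removed the logarithm: for fixed $u$ and $t=uN^d$, the mixing time is of order $N^2$ with probability at least $1-Ce^{-(\log N)^2}$. Their proof uses a coupling with random interlacements and does not track the dependence on $u$. At the other extreme, a walk with $t\ll N^2$ does not feel the torus. For the range in $\Z^d$ with $d\ge5$, Croydon, Hambly and Kumagai \cite{CHK} found a mixing time of order $t^2$, and for $d=4$ the scaling limit of the second walk is due to Croydon and Shiraishi \cite{CrS}. We know of no result on the mixing time between these extremes. The closest work concerns the graph distance in interlacements of low intensity \cite{HPR,HLPS}.

In this paper we find the order of the mixing time for all $t$ when $d\ge4$. The answer has a simple explanation. Put $u=t/N^d$. A segment of the walk of duration $\ell$ has a typical capacity $\kappa(\ell)$, and the rest of the walk meets it about $u\kappa(\ell)$ times. So the range branches once every $L$ steps, where $u\kappa(L)\approx1$; this is also the scale in \cite{HPR}. The range resembles a network of $n=t/L$ wires, each of volume $L$, extent $\sqrt L$ and some resistance $\rho(L)$. Crossing a wire takes time $L\rho(L)$, and going round the torus takes $N^2/L$ crossings, for a total of $N^2\rho(L)$. Traps compete with this. The longest unbranched stretch consists of about $\log n$ wires, and leaving it takes time $L\rho(L)\log^2n$, as in the giant component of a sparse random graph \cite{FR,BKW}. Uniform mixing requires the chance of still being there to fall to about $1/n$, which costs a third logarithm.

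The proofs use no coupling with interlacements. For the upper bound we attach to each location and scale a family of segments, called a hub, and compare the medians of a function over nearby hubs. The scale from which the hubs at a given location are well connected is random but has all moments. A Sobolev inequality with exponent below two absorbs this randomness, so no factor is lost from scale to scale. This use of H\"older's inequality is borrowed from \cite{ADS}. For the lower bound we pin a linear function at the branch points and interpolate along cut times. Clusters of branch points are controlled by a tree embedding of the kind used in \cite{Rath}.

In dimension three we obtain the upper bound only. We do not prove a matching lower bound there; even the growth exponent of the resistance of the trace is not known to exist (see \cite{SW}). Also, our bounds hold with probability $1-\ep$, with constants depending on $\ep$. For fixed $u$ the probability estimate of \cite{CS} is stronger.

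Section~\ref{s:res} contains the results and notation. Section~\ref{s:mix} is deterministic. Sections~\ref{s:hub} and~\ref{s:ren} prove the upper bound. Sections~\ref{s:trap} and~\ref{s:diff} prove the lower bound and can be read independently of Sections~\ref{s:mix}--\ref{s:ren}. Random walk estimates are collected in Appendix~\ref{s:app}, and Appendix~\ref{s:index} is an index of symbols.

\section{Result and notation}\label{s:res}

Let $\CT=(\Z/N\Z)^d$ with $N,d\ge3$. Let $\tilde X$ be a simple random walk in $\Z^d$ and $X$ its projection to $\CT$. As in \cite{PS}, the range $\CR=\CR_N(t)$ has vertices $X_0,\dots,X_t$ and the edges traversed up to time $t$. For a finite connected graph $G$, let $\trel(G)$ be the inverse spectral gap of the lazy simple random walk on $G$. Let $\tau(G)$ be its uniform mixing time, the least $s$ with $|p^G_s(x,y)/\pi(y)-1|\le1/4$ for all $x,y$.

Write $R_{s,s'}$ for the effective resistance between $\tilde X_s$ and $\tilde X_{s'}$ in the graph traced by $\tilde X$ during $[s,s']$. Set
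\[
D(a,b)=\max_{a\le s\le s'\le b}R_{s,s'},\qquad \rho(\ell)=\EE D(0,\ell),\qquad
\kappa(\ell)=\begin{cases}\sqrt\ell,&d=3,\\ \ell/\log(e\ell),&d=4,\\ \ell,&d\ge5.\end{cases}
\]
The function $\rho$ is nondecreasing and subadditive, and $1\le\rho(\ell)\le\ell$. By Lemma~\ref{l:high}, $\rho(\ell)\asymp\ell$ for $d\ge5$ and $\rho(\ell)\asymp\ell/\sqrt{\log(e\ell)}$ for $d=4$. Given $t\ge1$, define
\[
u=(t/N^d)\wedge1,\qquad L=t\wedge\min\{\ell\ge1:u\kappa(\ell)\ge1\},\qquad n=(t\wedge N^d)/L,
\]
\[
\Theta_p=\rho(L)\bigl((N^2\wedge t)+L\log^p(en)\bigr),\qquad p=2,3.
\]

\begin{theorem}\label{t:main}
Let $d\ge4$. For every $\ep>0$ there is a $C=C(d,\ep)$ such that for all $N\ge3$ and $t\ge1$, with probability at least $1-\ep$,
\[
C^{-1}\Theta_3\le\tau(\CR_N(t))\le C\Theta_3\qquad\text{and}\qquad C^{-1}\Theta_2\le\trel(\CR_N(t))\le C\Theta_2 .
\]
\end{theorem}

Explicitly, for $d\ge5$ the order of the mixing time is
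\[
\begin{cases}
t^2,& t\le N^{d/2},\\
N^{2d}t^{-2}\log^3(et^2/N^d),& N^{d/2}\le t\le N^{d-2}\log^3N,\\
N^{d+2}/t,& N^{d-2}\log^3N\le t\le N^d,\\
N^2,& t\ge N^d.
\end{cases}
\]
For $d=4$ and large $N$ it is
\[
\begin{cases}
t^2/\sqrt{\log(et)},& t\le N^2\sqrt{\log N},\\
N^8t^{-2}(\log N)^{3/2}\log^3\bigl(et^2/(N^4\log N)\bigr),& N^2\sqrt{\log N}\le t\le N^2\log N\,(\log\log N)^3,\\
N^6t^{-1}\sqrt{\log(eN^4/t)},& N^2\log N\,(\log\log N)^3\le t\le N^4,\\
N^2,& t\ge N^4.
\end{cases}
\]
The total variation mixing time lies between $c\,\trel$ and $\tau$, so its order is also determined whenever $\Theta_2\asymp\Theta_3$. The case $d=4$ uses the resistance estimate of Shiraishi and Watanabe \cite{SW}.

\begin{theorem}\label{t:up}
The two upper bounds of Theorem~\ref{t:main} hold for all $d\ge3$. Moreover, for all $u',\ep>0$ there is a $C=C(d,u',\ep)$ such that for all $N\ge3$,
\[
\PP\Bigl[\max_{t\ge u'N^d}\tau(\CR_N(t))\le CN^2\Bigr]\ge1-\ep .
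\]
\end{theorem}

For $d=3$ and $N^2\le t\le N^3$ the first assertion reads $\tau\le CN^2\rho(\lceil N^6/t^2\rceil)$. The second assertion is \cite[Theorem 2.2]{PS} with the iterated logarithm replaced by any function tending to infinity.

\subsection{Graph notation}
We write $|x-y|$ for the $\ell^\infty$ distance, $B(x,r)$ for its closed balls, and $|G|$ for the number of vertices of $G$. For $f$ on $G\subset\CT$, let $\CE(f)$ be the sum of $(f(x)-f(y))^2$ over the edges of $G$. Let $\CE_B(f)$ be the same sum over the edges inside a set $B$, and let $\osc_B f=\max_Bf-\min_Bf$. Since degrees are bounded,
\begin{equation}\label{e:rel}
\trel(G)\asymp\sup_f\ \min_a\ \CE(f)^{-1}\sum_{y\in G}(f(y)-a)^2,\qquad 1\le\trel(G)\le C\tau(G).
\end{equation}

\subsection{Walk notation}
The starting point does not affect the law of $\CR$ up to translation. We therefore take $X$ stationary and indexed by $\Z$, with transition probabilities $p_s(x,y)$. A \emph{segment} is a part $P=X[a,b]$ of the walk, together with its time interval, and $D(P)=D(a,b)$. The \emph{$\ell$-pieces} are the segments $P_i=X[(i-1)\ell,i\ell]$. A time $s$ is a \emph{cut time} of $[a,b]$ if $X[a,s]\cap X[s+1,b]=\emptyset$. We put $\eta(\ell)=\kappa(\ell)\ell^{1-d/2}$, which tends to zero when $d\ge4$. Note that $u\kappa(L)\le C$ always, and $u\kappa(L)\ge1$ if $L<t$.

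\subsection{Good graphs}
A connected graph $G\subset\CT$ is \emph{$(\alpha,\beta)$-good} if for every $f$ with $\CE(f)=1$ there is a number $\bar f$ such that
\begin{equation}\label{e:good}
\sum_{y\in G}\Bigl(|f(y)-\bar f|-\sqrt{\lambda\beta/|G|}\Bigr)_+^2\le\alpha+\beta(1+\lambda)^{-1/(d-1)}\qquad\text{for all }\lambda\ge0 .
\end{equation}
The parameter $\alpha$ will account for traps and $\beta$ for diffusion.

\subsection{Constants}
We fix $\ep>0$. An event is \emph{likely} if its probability is at least $1-C(d)\ep$. Only boundedly many likely events are ever intersected. Constants $c,C$ may depend on $d$ and $\ep$ and may change from line to line. In Section~\ref{s:mix}, Lemma~\ref{l:hub} and Appendix~\ref{s:app} they do not depend on $\ep$. The theorems are trivial when $N$ or $t$ is bounded, so both are assumed large.

\section{Mixing bound}\label{s:mix}

\begin{theorem}\label{t:det}
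Let $G\subset\CT$ be connected, with $|G|\ge2$ and all effective resistances at most $R$. Then $\tau(G)\le C|G|R$. If $G$ is $(\alpha,\beta)$-good, then $\trel(G)\le C(\alpha+\beta)$, and for every $0<w\le1/2$,
\[
\tau(G)\le C\bigl(\alpha\log(1/w)+\beta+w|G|R\bigr).
\]
\end{theorem}

\begin{proof}
The spectral profile $\Lambda(\xi)$ is the infimum of the Dirichlet form of the lazy walk divided by the variance, over nonconstant $f\ge0$ whose support has stationary measure at most $\xi$. Goel, Montenegro and Tetali \cite{GMT} proved that, with $\pi_*=\min\pi$,
\begin{equation}\label{e:gmt}
\tau(G)\le C+C\int_{4\pi_*}^{16}\frac{d\xi}{\xi\Lambda(\xi)} .
\end{equation}
We always have $1/\Lambda(\xi)\le\trel\le C|G|R$. Let $f\ge0$ have $\CE(f)=1$ and support $S$, with $\pi(S)\le\xi\le1/2$. Then $|S|\le2d\xi|G|$ and $|G\setminus S|\ge|G|/(4d)$. Since $f^2\le R$, we get $1/\Lambda(\xi)\le C\xi|G|R$. This proves the first claim.

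Suppose $G$ is good. Taking $\lambda=0$ in \eqref{e:good} gives the bound on $\trel$, and also $\bar f^2\le C(\alpha+\beta)/|G|$ for the function above. Taking $\lambda=\xi^{-(d-1)/d}$ gives
\[
\sum f^2\le2|S|\Bigl(|\bar f|+\sqrt{\lambda\beta/|G|}\Bigr)^2+2\alpha+2\beta\xi^{1/d}\le C(\alpha+\beta\xi^{1/d}).
\]
In \eqref{e:gmt}, use the resistance bound for $\xi\le w$, the last bound for $w<\xi\le1/2$, and $\trel$ for $\xi>1/2$.
\end{proof}

\section{Hubs of the random walk range}\label{s:hub}

In this section $u\le u_0$, where $u_0=u_0(d)$ is small. Let $K=K(\ep)$ be large, and let $\ell_0$ be the least integer with $u\kappa(\ell_0)\ge K$.

\subsection{Multiplicities}
Let $\nu(y)$ be the largest number of visits to $y$ during $[0,t]$ that are pairwise at least $\ell_0\wedge N$ steps apart, and let $\bar\nu=\max\nu$. We have $\ell_0\ge1/u$ and $N\ge u^{-1/d}$. So by \eqref{e:hk}, a visit is followed by another at least $\ell_0\wedge N$ steps later with probability at most $Cu^{1/(2d)}$, where $C=C(d)$. Hence
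\begin{equation}\label{e:nu}
\PP[\nu(y)>a]\le u^{a/(3d)}\quad(a\in\mathbb N),\qquad\text{and it is likely that}\quad\bar\nu\le\frac{C\log N}{\log(1/u)} .
\end{equation}

\begin{lem}\label{l:osc}
Let $\mathcal P$ be a single segment of $X[0,t]$, or a family of segments of duration at least $\ell_0$ whose time intervals have disjoint interiors. If they all lie in $B\subset\CT$, then for every $f$ on $\CR$,
\[
\sum_{P\in\mathcal P}(\osc_Pf)^2\le2\max_{P\in\mathcal P}D(P)\cdot\max_B\nu\cdot\CE_B(f).
\]
\end{lem}

\begin{proof}
Each term is at most $D(P)$ times the energy of the lift of $f$ on the trace of $P$ in $\Z^d$. Fix an edge $e$ of $\CT$ with endpoint $y$. Each pair consisting of a segment and a lift of $e$ that it traverses gives a time of visit to $y$. Two such times from the same segment are at least $N$ apart. An interval shorter than $\ell_0$ meets at most two segments. So there are at most $2\nu(y)$ pairs.
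\end{proof}

Since $\EE D(0,t)\le2n\rho(L)$, it is likely that
\begin{equation}\label{e:res}
\text{all effective resistances in $\CR$ are at most }C\bar\nu n\rho(L).
\end{equation}

\subsection{Scales}
Assume for the rest of the section that $n\ge n_0$, with $n_0=n_0(K)$ large. Then $L\le\ell_0\le CL$. Put
\[
\ell_j=4^j\ell_0,\qquad r_j=\sqrt{\ell_j}\wedge N,\qquad m_j=ur_j^d/\ell_j,\qquad M=\lceil N/r_0\rceil .
\]
If $\ell_0\le N^2$ then $m_0\ge u\kappa(\ell_0)$, and otherwise $m_0=t/\ell_0$. In both cases $m_0\ge K$, and $m_0M^d\asymp n$. Let $j_*$ be the least $j\ge0$ with $m_j\ge\frac12K\log(2M)$. As long as $2^jr_0\le N$ we have $m_j=2^{j(d-2)}m_0$. It follows that $j_*$ exists and
\begin{equation}\label{e:scales}
2^{j_*}\le2\log(2M),\qquad r_j=2^jr_0\ \text{ and }\ m_j\ge2^jK\quad\text{for }j\le j_* .
\end{equation}
A subscript $*$ stands for $j_*$. The \emph{centres} are the $M^d$ points of $\CT$ whose coordinates have the form $\lfloor iN/M\rfloor$. We give them the graph structure of $(\Z/M\Z)^d$. Any ball of radius $r_j$, $j\le j_*$, contains of order $2^{jd}$ centres. Norms $\|\cdot\|_p$ of functions on the centres refer to the uniform probability measure.

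Let $k=\lceil K\log n\rceil$ and $L'=k\ell_*$. The \emph{strings} are the first $n'=\lfloor t/L'\rfloor$ of the $L'$-pieces, the last one being extended to time $t$. We have $3\le n'\le n$. Split $[0,t]$ into consecutive intervals $I_1,I_2,I_3$, each made of strings and of length at least $t/6$.

\subsection{Hubs}
Fix $j\le j_*$ and drop it from the notation. Let $h=\lfloor c_0m\rfloor$. The constants $c_0,c_1,C_0,C_1$ depend only on $d$ and are chosen in Lemma~\ref{l:hub}.

\begin{defn}
Let $x$ be a centre and $\iota\in\{1,2\}$. A \emph{hub} is a family of $h$ distinct $\ell$-pieces from $I_\iota$ with the following properties.
\begin{enumerate}
\item Each piece $P$ lies in $B(x,C_0r)$ and has $D(P)\le C_0\rho(\ell)$.
\item For every subfamily of at least $h/4$ pieces, a walk started anywhere in $B(x,4C_0r)$ hits their union within $\ell$ steps with probability at least $c_1$.
\end{enumerate}
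If hubs exist we select one, $\CH^\iota_j(x)$, by a rule that looks only at the walk during $I_\iota$.
\end{defn}

\begin{defn}
The \emph{partners} of $\CH^1_j(x)$ are the hubs $\CH^\iota_{j'}(x')$ with $\iota\in\{1,2\}$, $j'\in\{j,j+1\}$, $j'\le j_*$, and $x'$ equal or adjacent to $x$. The centre $x$ is \emph{$j$-good} if all these hubs exist and the following holds. Choose at least a quarter of the pieces of $\CH^1_j(x)$ and at least a quarter of the pieces of a partner. Then there are $h$ segments $P$ of duration $5\ell$, in disjoint parts of $I_3$, each of which meets both chosen families, lies in $B(x,C_1r)$ and has $D(P)\le C_1\rho(\ell)$.
\end{defn}

\begin{lem}\label{l:hub}
The constants can be chosen so that, for large $K$, $\PP[x\text{ is not $j$-good}]\le Ce^{-cm_j}$.
\end{lem}

\begin{proof}
Let $T=N^2\vee\ell$, so that $m=(t/T)(r/N)^{d-2}$. Each of $I_1,I_2,I_3$ contains $ct/T$ disjoint blocks of duration $6T$. Given the past, the walk visits $B(x,r)$ during the first $T$ steps of a block with probability at least $c(r/N)^{d-2}$. Let $\sigma$ be the first such time.

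\emph{Existence of hubs.} Let $g=\sum_{s=0}^{\ell}p_s$, and write $\langle\mu,\mu'\rangle=\sum_{y,z}\mu(y)g(y,z)\mu'(z)$. We go through the blocks of $I_\iota$ in order, until $h$ pieces have been accepted. Let $\mu$ be the occupation measure of the pieces accepted so far, each having mass $\ell$. If $\sigma$ exists, let $P$ be the first piece starting at or after $\sigma+\ell$, and let $\mu'$ be its occupation measure. Given the past at time $\sigma$, \eqref{e:hk} yields $\EE\mu'(y)\le C\ell r^{-d}$. Therefore
\[
\EE\langle\mu',\mu\rangle\le Ch\ell^3r^{-d},\qquad
\EE\langle\mu',\mu'\rangle\le C\ell\sum_{s\le2\ell}(s+1)p_s(0,0)\le C\Bigl(\frac{\ell^2}{\kappa(\ell)}+\frac{\ell^3}{N^d}\Bigr).
\]
If $K\ge2/c_0$ then $h\ge r^d/(\ell\kappa(\ell))$, so the second bound is also at most $Ch\ell^3r^{-d}$. Accept $P$ if it has property (1) and $\langle\mu',\mu+\mu'\rangle\le C_0h\ell^3r^{-d}$. For large $C_0$ this has conditional probability at least $1/4$, by Markov's inequality. By Chernoff's bound, for small $c_0$ we accept $h$ pieces with probability at least $1-e^{-cm}$. Their occupation measure satisfies $\langle\mu,\mu\rangle\le2C_0h^2\ell^3r^{-d}$.

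To check property (2), let $\mu_1\le\mu$ be the occupation measure of a subfamily of at least $h/4$ pieces. For an independent walk $X'$ started in $B(x,4C_0r)$, let $Z=\sum_{\ell/2\le s\le\ell}\mu_1(X'_s)$. By \eqref{e:hk} and \eqref{e:hklow},
\[
\EE Z\ge ch\ell^2r^{-d},\qquad \EE Z^2\le C\ell r^{-d}\langle\mu,\mu\rangle\le Ch^2\ell^4r^{-2d}.
\]
So $\PP[Z>0]\ge c_1$, where $c_1$ does not depend on $c_0$.

\emph{Connections.} Condition on the walk during $I_1\cup I_2$, and fix the two subfamilies. In a block of $I_3$ in which $\sigma$ exists, property (2) shows that $X[\sigma,\sigma+5\ell]$ meets both with probability at least $c_1^2$. For large $C_1\ge4C_0$ the other two requirements fail with probability at most $c_1^2/2$. So for small $c_0$, fewer than $h$ blocks succeed with probability at most $e^{-cm}$, where $c$ does not depend on $c_0$. There are at most $e^{Cc_0m}$ choices of the subfamilies. Take $c_0$ small.
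\end{proof}

Given $f$ on $\CR$, let $F^\iota_j(x)$ be a median of the values of $f$ at the starting points of the pieces of $\CH^\iota_j(x)$. We take it to be one of these values.

\begin{lem}\label{l:med}
Suppose $x$ is $j$-good. Let $F=F^1_j(x)$, let $F'$ be the median for a partner, and let $B=B(x,C_1r_j)$. Then
\[
(F-F')^2\le C\frac{\rho(\ell_j)}{m_j}\max_B\nu\cdot\CE_B(f).
\]
\end{lem}

\begin{proof}
Let $\Delta=|F-F'|$. By Lemma~\ref{l:osc} it suffices to find $h/4$ segments, from one of the hubs or among the connecting segments, on each of which $\osc f\ge\Delta/3$. Suppose neither hub has this oscillation on a quarter of its pieces, and say $F>F'$. Then $f>F-\Delta/3$ throughout a quarter of the pieces of the first hub, and $f<F'+\Delta/3$ throughout a quarter of the pieces of the second. The $h$ segments that meet both families have oscillation at least $\Delta/3$.
\end{proof}

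\subsection{Expansion}
The next proposition bounds a function on the whole range by its medians at the top level. Its proof works for any choice of medians, so it applies equally to $-f$ and $-F^\iota_*$.

\begin{prop}\label{p:exp}
It is likely that all centres are $j_*$-good and that, for all $f$ on $\CR$ and all real $a$,
\[
\sum_{y\in\CR}(f(y)-a)_+^2\le\alpha\,\CE(f)+Ct\sum_{\iota=1,2}\|(F^\iota_*-a)_+\|_2^2,\qquad\text{where }\alpha=C\,16^{j_*}\bar\nu L\rho(L)\log^2n .
\]
\end{prop}

\begin{proof}
Recall that $m_*\ge\frac12K\log(2M)$. By union bounds, the following events are likely when $K$ is large.
\begin{enumerate}
\item[(a)] All centres are $j_*$-good. This follows from Lemma~\ref{l:hub}.
\item[(b)] For each centre $x$, at most $Cm_*$ multiples $s$ of $\ell_*$ in $[0,t]$ have $X_s\in B(x,r_*)$. This follows from Lemma~\ref{l:kh}, with $V$ a small multiple of the indicator of the ball.
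\item[(c)] Every string $P$ has $D(P)\le Ck\rho(\ell_*)$. Indeed, $D(P)$ is at most a sum of $2k$ independent copies of $D(0,\ell_*)$, and Lemma~\ref{l:tail} applies.
\end{enumerate}

Fix a set $\CB$ of indices of strings. Call a centre $x$ \emph{$\iota$-light} if $\CH^\iota_*(x)$ exists and at least a quarter of its pieces belong to strings outside $\CB$. Call a time $s$ $\iota$-light if some $\iota$-light centre lies within $r_*$ of $X_s$. A string in $I_2\cup I_3$ is \emph{light} if at least half of its first $k$ $\ell_*$-pieces start at $1$-light times. A string in $I_1$ is light if at least half of its $k$ $\ell_*$-pieces end at $2$-light times.

Let $\CA$ be a fixed set of indices of strings in $I_2\cup I_3$. Given the past, a piece starting at a $1$-light time meets a string outside $\CB$ with probability at least $c_1$. So the probability that all strings in $\CA$ are light and avoid all strings outside $\CB$ is at most $(1-c_1)^{k|\CA|/2}$. By reversibility, the same holds for a set $\CA$ of strings in $I_1$. There are at most $(n+1)^{5b}$ pairs $(\CA,\CB)$ with $|\CA|=b$ and $|\CB|\le4b$. Since $k\ge K\log n$, the following is therefore likely.
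\begin{enumerate}
\item[(d)] For every $\CB$, at most $|\CB|/2$ light strings avoid all strings outside $\CB$.
\end{enumerate}

Assume (a)--(d). For a real $z$ let $S=\{f>z\}$, and let $\CB$ be the set of strings that meet $S$. Let $b(z)$ be the number of \emph{split} strings, those meeting both $S$ and its complement. A string of $\CB$ that is not split lies in $S$, so it avoids all strings outside $\CB$. By (d),
\[
|\CB|\le2b(z)+2\#\{\text{strings that are not light}\}.
\]
If $s$ is not $\iota$-light, then none of the at least $c2^{j_*d}$ centres within $r_*$ of $X_s$ is $\iota$-light. So by (b),
\[
\#\{\text{strings that are not light}\}\le\frac{Cm_*}{k2^{j_*d}}\sum_\iota\#\{\text{centres that are not $\iota$-light}\}.
\]
Suppose $x$ is not $\iota$-light and $F^\iota_*(x)\le z$. Three quarters of the pieces of its hub belong to strings meeting $S$, and half of them start outside $S$. So a quarter belong to split strings. A string contains at most $2k$ pieces, and a piece belongs to at most $C2^{j_*d}$ hubs. The number of such centres is thus at most $Ck2^{j_*d}b(z)/m_*$. Since $m_*/(k2^{j_*d})\le Ct/(L'M^d)$, we obtain
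\[
|\CB|\le Cb(z)+\frac{Ct}{L'M^d}\sum_\iota\#\{x:F^\iota_*(x)>z\}.
\]
Multiply by $2(z-a)$ and integrate over $z>a$. With $\Sigma=\sum_P\max_P(f-a)_+^2$, the sum being over strings, this gives
\[
\Sigma\le C\sum_P\max_P(f-a)_+\cdot\osc_Pf+\frac{Ct}{L'}\sum_\iota\|(F^\iota_*-a)_+\|_2^2 .
\]
By Cauchy--Schwarz, the first term on the right is at most $\Sigma/2+C\sum_P(\osc_Pf)^2$. By (c) and Lemma~\ref{l:osc}, the last sum is at most $Ck\rho(\ell_*)\bar\nu\CE(f)$. Finally, $\sum_y(f(y)-a)_+^2\le2L'\Sigma$ and $L'k\rho(\ell_*)\le C16^{j_*}L\rho(L)\log^2n$.
\end{proof}

\section{Renormalization}\label{s:ren}

We now compare medians across the torus, using at each centre the lowest level from which it is good. Let $q=2d/(d-1)$.

\begin{prop}\label{p:sob}
Let $u\le u_0$ and $n\ge n_0$. It is likely that for every $f$ on $\CR$ there is a number $\bar f$ with
\[
\|F^\iota_*-\bar f\|_q^2\le C(N^2+L)\rho(L)\,\CE(f)/t,\qquad\iota=1,2 .
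\]
\end{prop}

\begin{proof}
Let $J(x)$ be the least $j$ such that $x$ is $i$-good for all $j\le i\le j_*$, and put $J(x)=j_*$ if there is none. By Lemma~\ref{l:hub} and \eqref{e:scales}, $\PP[J(x)>j]\le Ce^{-c2^j}$. Define
\[
\nu^*(x)=\max_{j\le j_*}2^{-j}\max_{B(x,C_1r_j)}\nu,\qquad W(x)=\nu^*(x)\max_{x'}2^{(d+4)J(x')},
\]
where $x'$ runs over $x$ and its neighbours. Since $r_j\le C2^j/u$, \eqref{e:nu} gives $\PP[\nu^*(x)>a]\le Ce^{-ca}$. So each moment of $W(x)$ is bounded. It is therefore likely that $\|W\|_{2d}\le C$ and that all centres are $j_*$-good. We assume both. In particular, $\max\nu^*\le CM^{1/2}$.

Given $f$, put
\[
e(x)=\frac{\rho(L)}{m_0}\sum_{j\le j_*}2^{-(d+1)j}\CE_{B(x,C_1r_j)}(f).
\]
An edge lies in at most $C2^{jd}$ of the balls of level $j$, and $m_0M^d\asymp t/L$. Hence $\|e\|_1\le CL\rho(L)\CE(f)/t$. For $J(x)\le j\le j_*$, Lemma~\ref{l:med} bounds the squared difference between $F^1_j(x)$ and the median of any partner by $C2^{(d+4)j}\nu^*(x)e(x)$.

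Let $F(x)=F^1_{J(x)}(x)$. If $x,x'$ are adjacent and $J(x)\le J(x')$, we can climb at $x$ to level $J(x')$ and then step to $x'$. This gives $(F(x)-F(x'))^2\le CW(x)e(x)$. With $p=2d/(d+1)$, H\"older's inequality yields
\[
\|\nabla F\|_p^2\le C\|We\|_{p/2}\le C\|W\|_d\|e\|_1\le C\|e\|_1 .
\]
Let $\bar f$ be the mean of $F$. Since $1/q=1/p-1/d$, the Sobolev inequality on $(\Z/M\Z)^d$ states that $\|F-\bar f\|_q\le CM\|\nabla F\|_p$. Thus $\|F-\bar f\|_q^2\le CM^2\|e\|_1$.

Climbing at $x$ to level $j_*$ gives, by \eqref{e:scales},
\[
(F^\iota_*(x)-F(x))^2\le C2^{(d+4)j_*}\nu^*(x)e(x)\le CMe(x).
\]
On $M^d$ points we have $\|\cdot\|_q^2\le M\|\cdot\|_2^2$. So $\|F^\iota_*-F\|_q^2\le CM^2\|e\|_1$ as well. Finally, $M^2L\le C(N^2+L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:up}]
\emph{Case 1: $u\le u_0$ and $n<n_0$.} Here $t\kappa(L)\le CN^d$ and $L\ge t/n_0$, so $u\le CN^{-d/3}$. By \eqref{e:nu}, it is likely that $\bar\nu\le C$. Then \eqref{e:res} and Theorem~\ref{t:det} give $\tau\le CL\rho(L)\le C\Theta_2$.

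\emph{Case 2: $u\le u_0$ and $n\ge n_0$.} Let $\CE(f)=1$, and let $\beta=C(N^2+L)\rho(L)$ with $C$ as in Proposition~\ref{p:sob}. Put $\theta=\sqrt{\lambda\beta/t}$. Since $(|z|-\theta)_+^2\le z^2\wedge\theta^{2-q}|z|^q$,
\begin{equation}\label{e:trunc}
t\,\|(|F^\iota_*-\bar f|-\theta)_+\|_2^2\le\beta\bigl(1\wedge\lambda^{-1/(d-1)}\bigr).
\end{equation}
Apply Proposition~\ref{p:exp} to $f$ with $a=\bar f+\theta$, and to $-f$ with $a=-\bar f+\theta$. As $|\CR|\le2t$, we find that $\CR$ is $(2\alpha,C\beta)$-good. Use Theorem~\ref{t:det} with $w=n^{-2}$ and \eqref{e:res}. Since $\bar\nu L\rho(L)\le C\alpha$,
\[
\trel\le C(\alpha+\beta),\qquad\tau\le C(\alpha\log n+\beta).
\]
We have $t\ge N^2$, because $m_0\ge1$, and so $\beta\le C\Theta_2$. It remains to bound $\alpha$. If $j_*=0$ and $L\ge N$, then $\bar\nu\le C$ by \eqref{e:nu}, and $\alpha\le CL\rho(L)\log^2n$. Otherwise either $m_0\le K\log(2M)$ or $M\ge c\sqrt N$. In both cases $\log n$ and $\bar\nu$ are at most $C\log(2M)$. Then $\alpha\log n\le CL\rho(L)\log^8(2M)\le C\beta$.

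\emph{Case 3: large times.} We prove the second assertion. Applied with $u'=u_0$, it also covers $u>u_0$, where $\Theta_2\asymp\Theta_3\asymp N^2$. Let $t_0=\lfloor(u'\wedge u_0)N^d\rfloor$, and build the hubs for $\CR_N(t_0)$. Then $r_0\le C$ and $r_*\le C\log N$.

By \cite[Theorem 2.1]{PS}, the following holds with probability tending to one. For all $t\ge t_0$, any two vertices of $\CR_N(t)$ at torus graph distance $a>(\log N)^{5d}$ are at distance at most $a\log N$ in $\CR_N(t)$. Passing through a third vertex, we see that vertices within distance $C\log N$ are joined in $\CR_N(t)$ by a path of length at most $(\log N)^{5d+2}$.

Let $f$ on $\CR_N(t)$ have $\CE(f)=1$, and let $x(y)$ be a centre nearest to $y$. The median $F^1_*(x(y))$ is the value of $f$ at a vertex within distance $C\log N$ of $y$. Summing along the connecting paths gives
\[
\sum_{y\in\CR_N(t)}\bigl(f(y)-F^1_*(x(y))\bigr)^2\le(\log N)^C .
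\]
Each centre equals $x(y)$ for at most $C$ vertices $y$. Together with \eqref{e:trunc} at time $t_0$, this shows that $\CR_N(t)$ is $((\log N)^C,CN^2)$-good for all $t\ge t_0$. Theorem~\ref{t:det}, with $w=N^{-2d}$ and $R=N^d$, gives $\tau\le CN^2$.
\end{proof}

\section{Traps}\label{s:trap}

From now on $d\ge4$. A function $g$ on $\{0,\dots,t\}$ is \emph{admissible} if $g(s)=g(s')$ whenever $X_s=X_{s'}$. It then defines a function $f$ on $\CR$, with $\CE(f)\le\sum_s(g(s+1)-g(s))^2$.

A \emph{window} is a time interval $[a,a+3\ell]$. Its \emph{gates} are its cut times in $[a+\ell,a+2\ell)$. The window is \emph{strong} if it has at least $c_*\rho(\ell)$ gates, with $c_*$ from Lemma~\ref{l:strong}. Strength depends only on the increments of the walk, and is invariant under time reversal.

\begin{prop}\label{p:trap}
Let $t\le N^d$.
\begin{enumerate}
\item[(i)] It is likely that $\trel\ge cL\rho(L)$.
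\item[(ii)] There is an $n_2=n_2(\ep)$ such that if $n\ge n_2$ and $L\log^3(en)\ge N^2$, it is likely that $\trel\ge cL\rho(L)\log^2n$ and $\tau\ge cL\rho(L)\log^3n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell=\lfloor\delta L\rfloor$, with $\delta=\delta(\ep)$ small. For large $L$, both $u\kappa(\ell)$ and $\ell\kappa(\ell)N^{-d}$ are at most $C(d)\delta$.

(i) We may assume $L$ is large. By \eqref{e:int}, Lemma~\ref{l:strong} and \eqref{e:vol}, the following are likely: $X[0,2\ell]$ avoids $X[3\ell,t]$, the window $[0,3\ell]$ is strong, and $X[0,\ell]$ and $X[2\ell,3\ell]$ have at least $c\ell$ vertices each. Let $g$ fall from $1$ to $0$ by equal steps at the gates of this window, and be constant elsewhere. Then $g$ is admissible and $\CE(f)\le C/\rho(\ell)$. Apply \eqref{e:rel}.

(ii) We have $n\asymp(N^2/L)^{d/2}/\eta(L)$. The hypothesis thus gives $\eta(\ell)\le Cn^{-1/2}$, and in particular $L$ is large. Let $t'=t-\lfloor n^{1/4}L\rfloor$ and $\Gamma=X[0,t']$. By \eqref{e:loop}, except with probability $Cn^{-1/4}$,
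\begin{equation}\label{e:noloop}
X_s\ne X_{s'}\quad\text{whenever }t'\le s\le s'-\ell\text{ and }s'\le t .
\end{equation}

Call a path of $3\ell$ steps \emph{free} if it avoids $\Gamma$, its window is strong, and its middle third has at least $\delta\ell$ vertices. Let $Q(x,y)$ be the probability that an independent walk from $x$ follows a free path and ends at $y$. The kernel $Q$ is symmetric. We use the inner product given by the uniform probability on $\CT$. By Lemma~\ref{l:high}(iii), a stationary walk of $3\ell$ steps meets $\Gamma$ with probability at most $Cu\kappa(\ell)$. With Lemma~\ref{l:strong} and \eqref{e:vol}, this gives $\EE[1-\langle1,Q1\rangle]\le C(d)\delta+o(1)$ as $n\to\infty$. So it is likely that $\langle1,Q1\rangle\ge1/2$. Let $k=6\lceil\frac1{100}\log n\rceil$. Since $k$ is even, the spectral theorem and Jensen's inequality give
\[
\langle1,Q^k1\rangle\ge\langle1,Q1\rangle^k\ge2^{-k}\ge cn^{-1/20}.
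\]
The interval $[t',t]$ contains $n^{1/5}$ disjoint blocks of duration $N^2+1+3k\ell$. By \eqref{e:hklow}, given the past, a block contains $k$ consecutive free paths, starting after $N^2$ or $N^2+1$ steps, with probability at least $c2^{-k}$. It is therefore likely that some block does. Call these $k$ windows the \emph{trap}.

Let $g$ rise from $0$ to $1$ by equal steps at the gates of the first $k/3$ windows, fall back to $0$ in the same way in the last $k/3$, and be constant elsewhere. To see that $g$ is admissible, suppose $X_s=X_{s'}$ with $s<s'$. If $s'-s<\ell$, no gate lies in $[s,s')$. Otherwise $s<t'$ by \eqref{e:noloop}. Then $X_{s'}\in\Gamma$, so neither time is in the trap and $g(s)=g(s')=0$.

The middle thirds of the windows are disjoint by \eqref{e:noloop}. Hence
\[
\sum f^2\ge\delta k\ell/3,\qquad\CE(f)\le C/(k\rho(\ell)).
\]
By \eqref{e:vol} it is likely that $|\CR|\ge ct$, and then the support $S$ of $f$ has $\pi(S)\le n^{-1/2}$. The bound on $\trel$ follows from \eqref{e:rel}.

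The lazy kernel restricted to $S$ has nonnegative spectrum. Its top eigenvalue is at least $1-\lambda$, where $\lambda=C/(k^2\ell\rho(\ell))$. Taking the trace at time $\tau$,
\[
(1-\lambda)^\tau\le\sum_{x\in S}p^{\CR}_\tau(x,x)\le\tfrac54\pi(S)\le\tfrac54n^{-1/2}.
\]
So $\tau\ge c\lambda^{-1}\log n$.
\end{proof}

\section{Diffusive lower bound}\label{s:diff}

\begin{prop}\label{p:diff}
There is a $\delta_0=\delta_0(\ep)>0$ such that if $L<t$ and $L\le\delta_0N^2$, it is likely that $\trel\ge cN^2\rho(L)$.
\end{prop}

Let $\phi(x)$ be the distance from the first coordinate of $x$ to $0$ in $\Z/N\Z$. The hypothesis gives $t\ge N^2/\delta_0$. The time spent in a set up to time $t\wedge N^d$ has variance at most $CN^2(t\wedge N^d)$. So it is likely that
\begin{equation}\label{e:slab}
\text{each of $\{\phi\le N/8\}$ and $\{\phi\ge3N/8\}$ is occupied at least $(t\wedge N^d)/10$ times in $[0,t\wedge N^d]$.}
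\end{equation}
If $u$ is bounded below, \eqref{e:vol} and \eqref{e:rel} with $f=\phi$ prove the proposition. So assume that $u$ is smaller than a suitable constant depending only on $d$.

\subsection{The test function}
Let $\ell$ be the least integer with $u\kappa(\ell)\ge\eta(\ell)^{3/4}$. Write $\kappa=\kappa(\ell)$ and $\eta=\eta(\ell)$; note that $\eta$ is small. Put $H=\lceil\eta^{-3/4}\rceil$, $n_1=\lceil t/\ell\rceil$ and $\gamma=1/(100d)$. Then
\begin{equation}\label{e:H}
u\kappa\asymp H^{-1},\qquad u\ell^{d/2-1}\asymp\eta^{-1/4},\qquad L\asymp H\ell,\qquad\rho(L)\asymp H\rho(\ell),\qquad n_1\ge1/\eta .
\end{equation}
In \eqref{e:H} and in the next two lemmas, constants depend only on $d$.

Consider the $\ell$-pieces $P_1,\dots,P_{n_1}$. The window of $P_i$ is $[(i-2)\ell,(i+1)\ell]$. The piece $P_i$ is \emph{weak} if its window is not strong. It is \emph{linked} if it meets some $P_j$ with $|i-j|\ge2$ and $1\le j\le n_1$. It is \emph{marked} if it is weak or linked. Let $\CM$ be the union of the marked pieces, viewed as a graph. Let $W_i$ be $\ell^{-1/2}$ times the diameter of the component of $\CM$ containing $X_{i\ell}$, or zero if there is none.

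Split each maximal run of more than $H$ unmarked pieces into runs of between $H/3$ and $H$ pieces. These runs, and the maximal unmarked runs that were not split, are the \emph{gaps}. Choose a root in each component of $\CM$. During a marked piece, let $g$ equal $\phi$ of the root of its component. At the remaining endpoints $s$ of gaps, let $g(s)=\phi(X_s)$. Inside a gap, let $g$ move between its end values by equal steps at the gates of the pieces.

The function $g$ is admissible. Indeed, suppose $X_s=X_{s'}$, with $s$ and $s'$ in pieces $i$ and $j$. If $|i-j|\ge2$, both pieces are marked and lie in the same component. Otherwise the windows of both pieces contain $s$ and $s'$, so no gate separates these times.

A gap with time interval $[a\ell,b\ell]$ has at least $c_*(b-a)\rho(\ell)$ gates. Its contribution to the energy is therefore at most
\begin{equation}\label{e:gap}
\frac{C\ell}{\rho(\ell)}\Bigl(\frac{|\tilde X_{b\ell}-\tilde X_{a\ell}|^2}{(b-a)\ell}+\frac{W_a^2+W_b^2}{b-a}\Bigr).
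\end{equation}
We need to know that the components of $\CM$ are small and that short gaps are rare.

\subsection{Components are small}

\begin{lem}\label{l:W}
$\EE\sum_{i=0}^{n_1}W_i^{20}\le Cn_1\eta^{-20\gamma}$.
\end{lem}

\begin{proof}
Let $R=\sqrt\ell\,\eta^{-\gamma}$, which is at most $N$.

\emph{Step 1.} Let $z_1,\dots,z_J$ be points at mutual distance at least $8R$, with at most $Cb^{1/2}$ of them in any ball of radius $bR$, $b\ge1$. We claim that for any fixed $\lambda>1$, once $\eta$ is small,
\begin{equation}\label{e:multi}
\PP[\text{every $B(z_a,R)$ meets }\CM]\le e^{-(\lambda-1)J}.
\end{equation}
Let $y_i=X_{(i-2)\ell}$, let $\CF_i$ be the past up to time $(i-2)\ell$, and let $d_i$ be the diameter of $\tilde X$ over the window of $P_i$. Call $i$ \emph{irregular} if $P_i$ is weak, or $d_i>R$, or $v_\ell(P_i)>\eta^{-\gamma}\ell\kappa$, with $v_\ell$ as in Appendix~\ref{s:app}. This event is independent of $\CF_i$. By Lemmas~\ref{l:high} and~\ref{l:strong}, it has probability at most $C\eta^{0.9}$. Define $Y_i=Y_i'+Y_i''+Y_i'''$ as follows.
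\begin{itemize}
\item If $i$ is irregular, $Y_i'$ is the number of $a$ for which $P_i$ meets $B(z_a,2R)$. Otherwise $Y_i'=0$.
\item $Y_i''=\eta^{1/2}$ if $y_i$ lies in some $B(z_a,3R)$. Otherwise $Y_i''=0$.
\item $Y_i'''$ is the indicator that $y_i$ lies in some $B(z_a,3R)$ and $P_i$ meets a piece $P_j$ of the following kind: $j\le i-2$, $v_\ell(P_j)\le\eta^{-\gamma}\ell\kappa$, and $j$ is among the first $\lceil\eta^{-1/2}\rceil$ indices with $y_j\in B(z_a,3R)$.
\end{itemize}
Suppose $B(z_a,R)$ meets $\CM$ and no irregular piece meets $B(z_a,2R)$. Then two regular, nonadjacent pieces with windows in $B(z_a,3R)$ intersect. So $a$ contributes at least one to $\sum Y_i''$ or to $\sum Y_i'''$. The balls $B(z_a,3R)$ are disjoint, and hence the event in \eqref{e:multi} implies $\sum_iY_i\ge J$.

Let $\psi(y)=\sum_ae^{-|y-z_a|/R}$. Given $\CF_i$, the starting point of $P_i$ takes each value with probability at most $C\ell^{-d/2}$. Therefore
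\[
\EE[Y_i''+Y_i'''\mid\CF_i]\le C\eta^{1/2-\gamma}\psi(y_i).
\]
Next, $Y_i\le C(1+d_i/R)^{1/2}$, so $e^{6\lambda Y_i}$ has bounded conditional moments. The conditional probability that $P_i$ meets $B(z_a,2R)$ is at most $C\exp(-c|y_i-z_a|^2/R^2)$. H\"older's inequality with exponents $8,\frac43,8$, summed over $a$, gives
\[
\EE[e^{6\lambda Y_i};\,Y_i'>0\mid\CF_i]\le C_\lambda\eta^{0.6}\psi(y_i).
\]
Altogether $\EE[e^{6\lambda Y_i}\mid\CF_i]\le1+V(y_i)$, where $V=C_\lambda\eta^{1/2-\gamma}\psi$.

Along each residue class of $i$ modulo $3$, the process $\exp\sum(6\lambda Y_i-V(y_i))$ is a supermartingale. H\"older's inequality over the three classes, followed by Cauchy--Schwarz, gives
\[
\EE e^{\lambda\sum Y_i}\le\bigl(\EE e^{\sum V(y_i)}\bigr)^{1/2}.
\]
By \eqref{e:hk} and the sparseness of the points $z_a$, for every $y$,
\[
\EE_y\sum_{0\le i\le N^2/\ell}\psi(X_{i\ell})\le\frac{CR^2}{\ell}\sum_a\Bigl(1+\frac{|y-z_a|}R\Bigr)^{2-d}\le C\eta^{-2\gamma}.
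\]
So Lemma~\ref{l:kh} applies to $V$ when $\eta$ is small. By \eqref{e:H},
\[
n_1N^{-d}\sum_yV(y)\le C_\lambda\eta^{1/4-(d+1)\gamma}J .
\]
Hence $\EE e^{\lambda\sum Y_i}\le e^J$ for small $\eta$, which proves \eqref{e:multi}.

\emph{Step 2.} Let $R_j=100^jR$, and fix a maximal $R_j$-separated subset $\mathcal N_j$ of $\CT$. A connected set \emph{crosses} $(z,j)$ if it meets both $B(z,R_j)$ and the complement of $B(z,20R_j)$. If $j\ge1$, such a set has points at distances $\lceil5R_j\rceil$ and $\lceil15R_j\rceil$ from $z$. So it crosses $(z',j-1)$ and $(z'',j-1)$ for some $z',z''\in\mathcal N_{j-1}\cap B(z,16R_j)$ with $|z'-z''|\ge9R_j$.

Iterating, we obtain one of at most $C^{2^j}$ binary trees, with $2^j$ leaves $z_a$ such that the set meets every $B(z_a,R)$. Leaves whose last common ancestor has level $i$ are at least $8R_i$ apart. The leaves therefore satisfy the conditions of Step 1. Choosing $\lambda$ large, we see that some component of $\CM$ crosses $(z,j)$ with probability at most $e^{-2^j}$.

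\emph{Step 3.} For $z\in\mathcal N_0$, let $\Delta_z$ be the largest diameter of a component of $\CM$ meeting $B(z,R)$. Step 2 gives $\EE\Delta_z^{40}\le CR^{40}$. Let $\mu_z$ be the number of $0\le i\le n_1$ with $X_{i\ell}\in B(z,R)$. By \eqref{e:hk}, and since $uR^{d-2}\ge c$,
\[
\EE\mu_z^2\le C\,\frac{uR^d}{\ell}\Bigl(\frac{R^2}\ell+\frac{uR^d}\ell\Bigr)\le C\Bigl(\frac{uR^d}\ell\Bigr)^2 .
\]
Now $\sum_iW_i^{20}\le\ell^{-10}\sum_z\mu_z\Delta_z^{20}$ and $|\mathcal N_0|\le C(N/R)^d$. Apply Cauchy--Schwarz.
\end{proof}

\subsection{Short gaps are rare}
For $1\le2^j\le2H$, let $\chi_j$ be the number of gaps with more than $2^{j-1}$ and at most $2^j$ pieces.

\begin{lem}\label{l:gaps}
$\EE\chi_j\le C(n_1/H)(2^j/H)^{1/5}$.
\end{lem}

\begin{proof}
This is trivial if $2^j\ge H/3$. Otherwise, apart from at most two gaps at the ends, each gap counted lies between marked pieces $P_a$ and $P_b$ with $2\le b-a\le2^j+1$.

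Call a piece \emph{exceptional} if it is weak, or meets a piece whose index differs from its own by between $2$ and $10H$. By Lemma~\ref{l:strong}, \eqref{e:int} and $H\ell\le CN^2$, this has probability at most $C\eta^{0.9}\le CH^{-6/5}$. The expected number of gaps next to an exceptional piece, or at the ends, is thus at most $Cn_1H^{-6/5}$.

For the other gaps, $P_a$ meets some $P_{a'}$ and $P_b$ meets some $P_{b'}$, where $a'$ and $b'$ are at distance more than $9H$ from $[a,b]$. Fix $a$ and $b$, and let $q_i=\max p_{i\ell}$. By \eqref{e:hk} and \eqref{e:H}, $\sum_{i=1}^{n_1}q_i\le Cu/\ell$. Let $U_i\subset\Z^d$ be the lifted piece $P_i$, translated to start at the origin. Given these shapes and the starting point of $P_a$, at most $|U_a-U_{a'}|$ starting points of $P_{a'}$ produce an intersection. Also $\EE[\,|U_a-U_{a'}|\mid U_a]=v_\ell(U_a)$.

Suppose first that $|a'-b'|\ge2$. The four pieces are separated by three time intervals, of lengths $(b-a-1)\ell$, $i\ell$ and $i'\ell$, with $i,i'\ge1$. Given the shapes, the joint law of the four starting points is $N^{-d}$ times three transition kernels. Bound the last two kernels by $q_i$ and $q_{i'}$, and sum over the starting points of $P_{a'},P_{b'},P_b,P_a$ in this order. The probability of both intersections is at most $Cq_iq_{i'}(\ell\kappa)^2$, by Lemma~\ref{l:high}(iii). Each pair $(i,i')$ comes from boundedly many pairs $(a',b')$. The sum over $a',b'$ is therefore at most $C(u\kappa)^2\le CH^{-2}$.

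Suppose next that $|a'-b'|\le1$. Then a segment of two consecutive pieces, with shape $U$, meets both $P_a$ and $P_b$. There are now two kernels, and we bound both by their maxima. The probability is at most $q_{b-a-1}q_i\,\EE v_\ell(U)^2$. The sum over the position of the segment is at most $C\eta H^{-1}(b-a)^{-d/2}$.

Summing over $a$ and $b$ gives $\EE\chi_j\le Cn_1(H^{-6/5}+2^jH^{-2}+\eta H^{-1})$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:diff}]
We sum \eqref{e:gap} over the gaps counted by $\chi_j$. Each such gap lies in an interval $[i2^j\ell,(i+2)2^j\ell]$. There are at most $Cn_12^{-j}$ of these intervals, and each contains at most four such gaps. The squared diameter of $\tilde X$ over one of them, divided by $2^j\ell$, has bounded moments. By H\"older's inequality and Lemma~\ref{l:gaps}, the first terms in the bracket of \eqref{e:gap} have expected sum at most
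\[
C(\EE\chi_j)^{0.9}(n_12^{-j})^{0.1}\le C\frac{n_1}H\Bigl(\frac{2^j}H\Bigr)^{0.08}.
\]
By Lemma~\ref{l:W}, the second terms have expected sum at most
\[
C2^{-j}(\EE\chi_j)^{0.9}(n_1\eta^{-20\gamma})^{0.1}\le C\frac{n_1}H\,2^{-0.82j}H^{-0.08}\eta^{-2\gamma}\le C\frac{n_1}H\,2^{-0.82j}.
\]
Summing over $j$ and using \eqref{e:H},
\[
\EE\,\CE(f)\le\frac{C\ell n_1}{H\rho(\ell)}\le\frac{Ct}{\rho(L)} .
\]

It remains to check that $f$ is close to $\phi$. By construction,
\[
|g(s)-\phi(X_s)|\le\diam\tilde X[s-H\ell,s+H\ell]+\sqrt\ell\max_{|i\ell-s|\le H\ell}W_i .
\]
By Lemma~\ref{l:W}, the expectation of the right side, averaged over $s\le t$, is at most $C(d)\sqrt{H\ell}\le C(d)\sqrt{\delta_0}N$. For small $\delta_0$ it is thus likely that $|g(s)-\phi(X_s)|\le N/10$ for all but $t/20$ times $s$. By \eqref{e:slab} and \eqref{e:vol}, there are then two sets of at least $ct$ vertices between which $f$ differs by at least $N/20$. Markov's inequality for $\CE(f)$ and \eqref{e:rel} complete the proof.
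\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The upper bounds are Theorem~\ref{t:up}. Recall that $\tau\ge c\,\trel$. The lower bound $c\rho(L)(N^2\wedge t)$ follows from Proposition~\ref{p:trap}(i) if $L=t$ or $L>\delta_0N^2$, and from Proposition~\ref{p:diff} otherwise. If $L\log^3(en)\le N^2$, this term dominates both $\Theta_2$ and $\Theta_3$, since $t\ge nL$. If not, then $t\le N^d$, and the remaining terms are given by Proposition~\ref{p:trap}: part (i) if $n<n_2$, and part (ii) if $n\ge n_2$.
\end{proof}

\appendix
\section{Random walk estimates}\label{s:app}

We use the following standard consequences of the local limit theorem; see \cite{LL}. For $s\ge1$,
\begin{equation}\label{e:hk}
p_s(x,y)\le C(s^{-d/2}+N^{-d}),\qquad p_s(x,y)\le Cs^{-d/2}e^{-c|x-y|^2/s}\quad\text{if }s\le N^2 .
\end{equation}
If $|x-y|\le a\sqrt s$ and $s\ge C(a)$, then
\begin{equation}\label{e:hklow}
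p_s(x,y)+p_{s+1}(x,y)\ge c(a)(s\wedge N^2)^{-d/2}.
\end{equation}
The variable $\ell^{-1/2}\diam\tilde X[0,\ell]$ has a Gaussian tail. From any starting point, the walk hits a given ball of radius $1\le r\le N$ within $N^2$ steps with probability at least $c(r/N)^{d-2}$.

For $s\le N^d$, \eqref{e:hk} shows that the expected number of pairs of times in $[0,s]$ at which $X$ takes the same value is at most $Cs$. By the Markov and Cauchy--Schwarz inequalities, with probability at least $1-C\delta$,
\begin{equation}\label{e:vol}
|X(I)|\ge\delta|I|^2/s\qquad\text{for every set of times }I\subset[0,s].
\end{equation}

\begin{lem}\label{l:tail}
Let $\Psi(a,b)$ be $D(a,b)$ or the capacity $\capa(\tilde X[a,b])$. Then for all $j\in\mathbb N$,
\[
\PP\bigl[\Psi(0,\ell)>j(2\EE\Psi(0,\ell)+2)\bigr]\le2^{-j}.
\]
\end{lem}

\begin{proof}
Both functionals depend only on the increments, are monotone in the interval, are subadditive, and are at most $2$ on a single step. For $D$, subadditivity follows from the triangle inequality and Rayleigh monotonicity. Stop when $\Psi$ first exceeds $2\EE\Psi(0,\ell)$, and restart. Each round ends within $\ell$ steps with probability at most $1/2$. The event in question requires $j$ complete rounds.
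\end{proof}

For finite $U\subset\Z^d$, let $v_\ell(U)=\sum_{x\in\Z^d}\PP_x[\tilde X[0,\ell]\cap U\ne\emptyset]$. For a piece, $v_\ell$ refers to its lift. If the starting point of a walk in $\CT$ takes each value with probability at most $a$, the walk hits the projection of $U$ within $\ell$ steps with probability at most $a\,v_\ell(U)$.

We quote three results. First, $\PP[\tilde X[-\ell,0]\cap\tilde X[1,\ell]=\emptyset]$ is at least $c$ for $d\ge5$ and at least $c/\sqrt{\log(e\ell)}$ for $d=4$ \cite{Law92,Law96}. Second, $\EE R_{0,\ell}\le C\ell/\sqrt{\log(e\ell)}$ for $d=4$ \cite[Theorem 1.1]{SW}. Third, $\EE\capa(\tilde X[0,\ell])\le C\ell/\log(e\ell)$ for $d=4$ \cite{ASS}.

\begin{lem}\label{l:high}
Let $d\ge4$.
\begin{enumerate}
\item[(i)] $\rho(\ell)\asymp\ell$ for $d\ge5$, and $\rho(\ell)\asymp\ell/\sqrt{\log(e\ell)}$ for $d=4$.
\item[(ii)] With probability at least $c$, the walk $\tilde X$ has at least $c\rho(\ell)$ cut times of $[0,3\ell]$ in $[\ell,2\ell)$.
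\item[(iii)] $\EE\,v_\ell(\tilde X[0,2\ell])^p\le C_p(\ell\kappa(\ell))^p$ for every $p\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of cut times in (ii) is at most $D(\ell,2\ell)$. The first quoted result bounds its mean from below, which gives the lower bounds in (i). For the upper bound when $d=4$, let $b=\lceil\ell/\log(e\ell)\rceil$. Then $D(0,\ell)\le2b+\sum_{i\le\ell/b}R_{(i-1)b,ib}$, and the second quoted result applies. Part (ii) now follows from Lemma~\ref{l:tail} and the Paley--Zygmund inequality.

For $d\ge5$, part (iii) follows from $v_\ell(U)\le(\ell+1)|U|$. For $d=4$, let $0\in U$ and $R=\sqrt\ell+\diam U$. The probability of ever hitting $U$ is the Green potential of its equilibrium measure. So starting points in $B(0,2R)$ contribute at most $CR^2\capa(U)$ to $v_\ell(U)$. A starting point $x$ outside this ball contributes at most $Ce^{-c|x|^2/R^2}R^{2-d}\capa(U)$, by the Markov property on entering the ball. Thus $v_\ell(U)\le CR^2\capa(U)$. Now use the third quoted result, Lemma~\ref{l:tail} and Cauchy--Schwarz.
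\end{proof}

By (iii) and \eqref{e:hk}, for $d\ge4$ and $|i-j|\ge2$ the $\ell$-pieces satisfy
\begin{equation}\label{e:int}
\PP[P_i\cap P_j\ne\emptyset]\le C\bigl(\eta(\ell)|i-j|^{-d/2}+\ell\kappa(\ell)N^{-d}\bigr).
\end{equation}
Applying this to pieces of length $\lfloor\ell/3\rfloor$ gives, for $k\ge1$ and $\ell\ge3$,
\begin{equation}\label{e:loop}
\PP[X_s=X_{s'}\text{ for some }0\le s\le s'-\ell,\ s'\le k\ell]\le C\bigl(k\eta(\ell)+k^2\ell\kappa(\ell)N^{-d}\bigr).
\end{equation}

\begin{lem}\label{l:strong}
Let $d\ge4$. There is a $c_*>0$ such that, for large $\ell$, the window $[0,3\ell]$ fails to be strong with probability at most $o(1)+C\ell\kappa(\ell)N^{-d}$, where $o(1)\to0$ as $\ell\to\infty$. If $\ell\le N^2$, this probability is at most $\eta(\ell)^{0.9}$.
\end{lem}

\begin{proof}
We may assume $\ell\kappa(\ell)\le N^d$. Let $k=\lceil(\log\ell)^{0.6}\rceil$ for the first claim and $k=\lceil\log^2(1/\eta(\ell))\rceil$ for the second. Put $b=\lfloor\ell/(3k)\rfloor$. In both cases $b^2=o(N^d)$. Place $k$ windows of length $3b$, with disjoint interiors, in $[\ell,2\ell]$.

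The projection to $\CT$ fails to be injective on such a window with probability at most $Cb^2N^{-d}$, because $\tilde X_s-\tilde X_0\in N\Z^d\setminus\{0\}$ has probability at most $CN^{-d}$ for every $s$. So by Lemma~\ref{l:high}(ii), each small window independently has $c\rho(b)$ gates with probability at least $c$. Except with probability $e^{-ck}$, they have at least $ck\rho(b)\ge c_*\rho(\ell)$ gates in total.

These are gates of $[0,3\ell]$ unless $X_s=X_{s'}$ for two times in $[0,3\ell]$ at least $b$ apart. By \eqref{e:loop}, that has probability at most $Ck^{d/2-1}\eta(\ell)+C\ell\kappa(\ell)N^{-d}$. Both claims follow, since $\ell\kappa(\ell)N^{-d}\le\eta(\ell)$ when $\ell\le N^2$.
\end{proof}

The last estimate is a version of Khas'minskii's lemma.

\begin{lem}\label{l:kh}
Let $b=\lceil N^2/\ell\rceil$. Suppose $V\ge0$ satisfies $\EE_y\sum_{0\le i<b}V(X_{i\ell})\le1/4$ for all $y\in\CT$. Then for all $k\ge b$,
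\[
\EE\exp\sum_{0\le i<k}V(X_{i\ell})\le\exp\Bigl(CkN^{-d}\sum_yV(y)\Bigr).
\]
\end{lem}

\begin{proof}
Let $S=\sum_{0\le i<b}V(X_{i\ell})$. The Markov property gives $\EE_yS^a\le a!\,4^{1-a}\EE_yS$, and so $\EE_ye^{2S}\le1+4\EE_yS$. Group the indices into consecutive blocks of $b$. Given the walk up to the end of one block, the starting point of the next block but one takes each value with probability at most $CN^{-d}$. For that block, the conditional mean of $e^{2S}$ is therefore at most $1+CbN^{-d}\sum_yV(y)$. Multiply over the even blocks and over the odd blocks, and apply Cauchy--Schwarz.
\end{proof}

\section{Index of symbols}\label{s:index}

\begin{center}
\begin{tabular}{lll}
\hline
Symbol&Section&Meaning\\
\hline
$\tau$, $\trel$&\ref{s:res}&uniform mixing time and relaxation time\\
$D$, $\rho$&\ref{s:res}&largest resistance within a segment, and its mean\\
$\kappa$, $\eta$&\ref{s:res}&capacity scale, and $\kappa(\ell)\ell^{1-d/2}$\\
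$u$, $L$, $n$&\ref{s:res}&density, time between branchings, number of wires\\
$\nu$, $\bar\nu$&\ref{s:hub}&multiplicity of a vertex, and its maximum\\
$\ell_j$, $r_j$, $m_j$&\ref{s:hub}&duration, radius and expected number of pieces at level $j$\\
$\CH^\iota_j$, $F^\iota_j$&\ref{s:hub}&hubs and their medians\\
$H$, $\CM$, $W_i$&\ref{s:diff}&maximal gap length, marked set, scaled component diameter\\
$v_\ell(U)$&\ref{s:app}&expected number of starting points that hit $U$ by time $\ell$\\
\hline
\end{tabular}
\end{center}

\end{document}
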